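\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Lattice polytopes of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges may be needed to join two vertices of a lattice polytope
contained in $[0,k]^d$? Deza, Manoussakis, and Onn conjectured that
$\lfloor(k+1)d/2\rfloor$ edges always suffice. We disprove this for every
$k\geq18$ and all large enough $d$, with explicit polytopes whose diameter
exceeds the conjectured bound by a constant factor. We also improve the upper
bound $kd$ of Kleinschmidt and Onn by a constant factor for every $k\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{lattice $(d,k)$-polytope} is the convex hull of a subset of
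$\{0,\ldots,k\}^d$. Its diameter is that of the graph formed by its vertices
and edges, and $\delta(d,k)$ denotes the largest diameter of such a polytope.
This quantity is a lower bound on the worst-case number of pivots of any
simplex method over these polytopes.

Denis Naddef \cite{N} proved that $\delta(d,1)=d$, and Peter Kleinschmidt and
Shmuel Onn \cite{KO} that $\delta(d,k)\leq kd$. Alberto Del Pia and Carla
Michini \cite{DM} showed that $\delta(d,2)=\lfloor3d/2\rfloor$ and that
\begin{equation}\label{eq:DM}
\delta(d,k)\leq\Bigl(k-\frac12\Bigr)d\quad\text{when }k\geq2.
\end{equation}
Antoine Deza and Lionel Pournin \cite{DP} lowered this to
$kd-\lceil2d/3\rceil-(k-3)$ when $k\geq3$. According to the recent account by
Alexander Black \cite{B26}, these are the best published upper bounds. All of
them are asymptotic to $kd$ when both $d$ and $k$ grow.

In the other direction, Antoine Deza, George Manoussakis, and Shmuel Onn
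\cite{DMO} built lattice zonotopes of diameter $\lfloor(k+1)d/2\rfloor$ for all
$k<2d$. They conjectured that
\begin{equation}\label{eq:conj}
\delta(d,k)\leq\Bigl\lfloor\frac{(k+1)d}{2}\Bigr\rfloor
\end{equation}
for all $d$ and $k$, and that $\delta(d,k)$ is always attained by a zonotope
(see also \cite[Conjecture 1.3]{DP}). The inequality holds when $k\leq2$, for
several other small values of $d$ and $k$ \cite{CD,DP}, and for lattice
zonotopes, whose largest diameter is known exactly \cite{DP2,DPS}. We show that
it fails in general.

\begin{thm}\label{thm:example}
One has $\delta(1071,18)\geq10175$, whereas the right-hand side of
\eqref{eq:conj} is $10174$ for these values of $d$ and $k$.
\end{thm}

The excess is in fact linear in the dimension. Diameters add up under
Cartesian products, so Fekete's lemma allows us to define
$$
\gamma(k)=\lim_{d\to\infty}\frac{\delta(d,k)}{d}=\sup_d\frac{\delta(d,k)}{d}.
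$$
The conjecture predicts that $\gamma(k)=(k+1)/2$. Our main result is the
following lower bound.

\begin{thm}\label{thm:lower}
For every positive integer $k$,
$$
\gamma(k)\geq\frac{k+1}{2}+\frac1{27}\Bigl\lfloor\frac{k-1}{17}\Bigr\rfloor.
$$
In particular, if $k\geq18$, then \eqref{eq:conj} fails for all large enough
$d$.
\end{thm}

We complement it by lowering the leading term of the upper bounds above.

\begin{thm}\label{thm:upper}
For all $d\geq1$ and $k\geq2$,
$$
\delta(d,k)\leq\Bigl(1-\frac1{800}\Bigr)kd.
$$
\end{thm}

Hence every limit point of $\gamma(k)/k$ lies between $1/2+1/459$ and
$1-1/800$. Neither the conjectured constant $1/2$ nor the constant $1$ of
\cite{KO} is the right one.

Our construction resembles one in the work of Antoine Deza, Shmuel Onn,
Sebastian Pokutta, and Lionel Pournin on kissing polytopes \cite{DOPP}. They
place two lattice polytopes in consecutive lattice hyperplanes and make both
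invariant under many coordinate permutations. Averages of permuted lattice
points then supply the fractional points that bring the two polytopes close
together. We stack many permutation-invariant layers in the consecutive
hyperplanes $x_1+\cdots+x_d=j$. The convex combinations of permuted points
make each layer so large that no edge can climb more than two layers. With
suitable layers, a parity obstruction further forces every path from the bottom
to the top to contain linearly many edges that climb a single layer.

In effect, symmetrizing keeps the edges of an auxiliary polytope that are
exposed by decreasing vectors, and hides the others. Hiding edges by confining
the objective to a cone is also the mechanism behind the lower bound on
monotone diameters in \cite{B26}, where it is obtained from a Minkowski sum.

Section \ref{sec:lower} contains the construction and the proofs of Theorems
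\ref{thm:example} and \ref{thm:lower}. Theorem \ref{thm:upper} is proven in
Section \ref{sec:upper}. Section \ref{sec:special} discusses two special
families of polytopes and the cases that remain open.

\section{Lower bounds}\label{sec:lower}

We write $e_i$ for the coordinate vectors and $\one$ for their sum, and we call
$\one\cdot x$ the \emph{height} of $x$. A vector is \emph{generic} if its
coordinates are linearly independent over $\mathbb{Q}$, and \emph{decreasing}
if they are strictly decreasing. The face of a polytope $P$ on which $c\cdot x$
is maximal is denoted by $P(c)$ and said to be \emph{exposed} by $c$. It is a
vertex when $P$ is a lattice polytope and $c$ is generic. Paths may repeat
vertices and edges.

Recall that $(P+Q)(c)=P(c)+Q(c)$. Thus a vertex of a Minkowski sum has a
well-defined \emph{component} in each summand. Along an edge of the sum, each
component either stays fixed or moves along a parallel edge of its summand.

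The bulk of the section is the proof of the following statement.

\begin{thm}\label{thm:gadget}
Let $m$ be a positive integer and $n=9m$. There is a lattice polytope $P$
contained in $[-8,9]^n$ with the following property. If $c$ is generic with
positive coordinates, then every path in $P+[0,1]^n$ from the vertex exposed by
$-c$ to the vertex exposed by $c$ has at least
$$
N=\frac12\Bigl(17n-78+\Bigl\lfloor\frac{2m-1}{3}\Bigr\rfloor\Bigr)
$$
edges that are not parallel to a coordinate axis.
\end{thm}

Let us first derive the two announced lower bounds from it.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Up to translation, $P+[0,1]^n$ is a lattice $(n,18)$-polytope. Along a path as
in Theorem \ref{thm:gadget}, the component in the cube moves from $0$ to
$\one$, which takes at least $n$ edges parallel to the axes. Hence
$\delta(n,18)\geq N+n$. When $m=119$, we have $n=1071$ and $N=9104$.
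\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $k-1=17q+r$ with $0\leq r<17$. Let $m$ be even, let $n=9m$, and let $p$
be a prime greater than $n$ and $k$. Index $d=np$ coordinates by
$\{1,\ldots,n\}\times\mathbb{Z}/p\mathbb{Z}$ and consider the \emph{lines}
$$
\bigl\{(i,a+bi):1\leq i\leq n\bigr\},\qquad
a\in\mathbb{Z}/p\mathbb{Z},\quad 1\leq b\leq q+r.
$$
The lines with a given slope $b$ partition the coordinates, and two distinct
lines share at most one coordinate.

In the coordinates of each line of slope at most $q$, place a copy of the
polytope $P$ from Theorem \ref{thm:gadget}. Split each of the other lines into
$n/2$ pairs, and take the segment $[0,e_i+e_j]$ for each pair $\{i,j\}$. Let
$S$ be the Minkowski sum of all these polytopes and of $[0,1]^d$. As
$17q+r+1=k$, this is a translate of a lattice $(d,k)$-polytope.

Let $c$ be generic with positive coordinates and consider a path from $S(-c)$
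to $S(c)$. It has at least $d$ edges parallel to the axes. Say that an edge
\emph{belongs} to a line $L$ if its direction has at least two non-zero
coordinates, all of them in $L$. An edge belongs to at most one line. If $L$
has slope at most $q$, then Theorem \ref{thm:gadget} applies to the path
induced in the summand formed by the corresponding copy of $P$ and by
$[0,1]^L$. So at least $N$ edges belong to $L$. At least $n/2$ edges belong to
any other line, since each of its segments must be traversed. Therefore,
$$
\gamma(k)\geq\frac{d+qpN+rpn/2}{d}=1+\frac r2+q\frac Nn.
$$
As $m$ grows, $N/n$ tends to $17/2+1/27$, and the theorem follows.
\end{proof}

We now build $P$. Let $B$ be the convex hull of the points obtained from
$$
(0,1,2,3,4,5,6,7,8,8,\ldots,8)\in\mathbb{R}^n
$$
by permuting coordinates and changing signs. If the coordinates of $c$ have
distinct absolute values then, by the rearrangement inequality, $B(c)$ is the
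point $b$ given by
\begin{equation}\label{eq:b}
b_i=\operatorname{sign}(c_i)\min\{8,\rho_i\},\quad\text{where}\quad
\rho_i=\bigl|\{j:|c_j|<|c_i|\}\bigr|.
\end{equation}

Partition $\{1,\ldots,n\}$ into three \emph{classes} according to the residues
modulo $9$:
$$
I_1:\ 1,2,7;\qquad I_2:\ 3,4,8;\qquad I_3:\ 5,6,9.
$$
Consider one class and denote its elements by $i(1)<\cdots<i(3m)$, so that
$i(j+3)=i(j)+9$. Let $Q$ be the $0/1$-polytope whose vertices are
$$
w^\lambda=e_{i(1)}+\cdots+e_{i(\lambda-1)}+e_{i(\lambda+1)},\qquad
1\leq\lambda\leq3m-1.
$$
The height of $w^\lambda$ is $\lambda$, and
\begin{align}
w^{\lambda+1}-w^\lambda&=e_{i(\lambda)}-e_{i(\lambda+1)}+e_{i(\lambda+2)},
\label{eq:one}\\
w^{\lambda+2}-w^\lambda&=e_{i(\lambda)}+e_{i(\lambda)+9}.\label{eq:two}
\end{align}
Denote by $Q_1$, $Q_2$, and $Q_3$ the polytopes obtained from the three classes
and let
$$
R=B+Q_1+Q_2+Q_3.
$$
Since the classes are disjoint, $R$ is contained in $[-8,9]^n$. Let $V$ be the
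set of the vertices of $R$ exposed by generic decreasing vectors. We define $P$
as the convex hull of all the points obtained by permuting the coordinates of a
point of $V$.

We begin with the behavior of a single class.

\begin{prop}\label{prop:chain}
Let $c$ be decreasing, write $a_j=c_{i(j)}$, and assume that $w^\lambda$
belongs to $Q(c)$.
\begin{enumerate}
\item[(i)] One has $a_j>0$ when $j\leq\lambda-1$, and $a_j<0$ when
$j\geq\lambda+2$.
\item[(ii)] If $a_j=0$, where $2\leq j<3m$, then $\lambda$ is $j-1$ or $j$. In
the latter case, $a_{j-1}+a_{j+1}\geq0$.
\item[(iii)] If $a_j<0$, where $j<3m$, and if either $j=1$ or
$a_{j-1}+a_{j+1}>0$, then $\lambda=j$.
\item[(iv)] If $w^\mu$ also belongs to $Q(c)$, then $|\lambda-\mu|\leq2$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:one}, the number $c\cdot(w^{j+1}-w^j)=a_j-a_{j+1}+a_{j+2}$ lies
strictly between $a_{j+2}$ and $a_j$. Comparing $w^\lambda$ with
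$w^{\lambda-1}$ and $w^{\lambda+1}$, when they exist, gives $a_{\lambda-1}>0$
and $a_{\lambda+2}<0$. This proves (i). Assertion (ii) follows from (i) and
from the inequality $c\cdot(w^j-w^{j-1})\geq0$, valid when $\lambda=j$.

Under the assumptions of (iii), assertion (i) gives $\lambda\leq j$, which
settles the case $j=1$. If $j\geq2$, then $a_{j-1}>0$ and (i) also gives
$\lambda\geq j-2$. However, $c\cdot(w^j-w^{j-1})=a_{j-1}-a_j+a_{j+1}$ is
positive and, when $j\geq3$, so is $c\cdot(w^j-w^{j-2})=a_{j-2}+a_{j+1}$. Hence
$\lambda=j$.

Finally, if $\mu\geq\lambda+3$, then $a_{\lambda+2}$ would be both positive and
negative by (i). By symmetry, this proves (iv).
\end{proof}

\begin{prop}\label{prop:R}
Along an edge of $R$ exposed by a decreasing vector, exactly one of the four
components moves. If it is the component in $B$, then it moves by
$\pm(e_i+e_j)$ with $1\leq j-i\leq8$. Otherwise it moves, up to sign, by a
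vector of the form \eqref{eq:one} or \eqref{eq:two}.
\end{prop}
\begin{proof}
The decreasing vectors that expose the edge form a relatively open subset of a
hyperplane. We can therefore pick one of them, $c$, that satisfies at most one
equation $c_i+c_j=0$ with $i<j$. If it satisfies none, then $B(c)$ is a point.
Otherwise, exactly $j-i-1$ coordinates of $c$ have absolute value less than
$c_i=-c_j$. The vertices of $B(c)$ are then obtained from \eqref{eq:b} by
breaking the tie between $|c_i|$ and $|c_j|$ in either way. The two results
differ by $e_i+e_j$ if $j-i\leq8$, and coincide otherwise.

By Proposition \ref{prop:chain}(iv), a component in $Q_1$, $Q_2$, or $Q_3$ can
only move by a vector of the form \eqref{eq:one} or \eqref{eq:two}, up to sign.
Such vectors have disjoint supports when they come from different classes, and
none of them is parallel to $e_i+e_j$ with $j-i\leq8$. As all the moving
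components move in parallel, only one of them moves.
\end{proof}

The next proposition ensures that the points of $V$ survive the symmetrization.

\begin{prop}\label{prop:sorted}
The coordinates of every point of $V$ are non-increasing.
\end{prop}
\begin{proof}
Let $c$ be generic and decreasing. Write $R(c)=b+w$, where $b$ is given by
\eqref{eq:b} and $w\in\{0,1\}^n$ is the sum of the three other components. The
coordinates of $b$ are non-increasing. It is thus enough to prove that
$b_h>b_{h+1}$ whenever $w_h=0$ and $w_{h+1}=1$.

If $c_h>0>c_{h+1}$, this holds because $b_h\geq0\geq b_{h+1}$ and only one
coordinate of $b$ vanishes.

Assume that $c_h<0$ and let $w^\lambda$ be the component for the class of
$h+1$. As $w_{h+1}=1$ and $c_{h+1}<0$, Proposition \ref{prop:chain}(i) shows
that $h+1=i(\lambda+1)$. If $\lambda\leq2$, then $h+1\leq9$. Otherwise,
comparing $w^\lambda$ with $w^{\lambda-2}$ by means of \eqref{eq:two} gives
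$c_{h-8}>|c_{h+1}|$. In both cases, $|c_j|<|c_{h+1}|$ implies
$h-7\leq j\leq h$. Hence $\rho_h<\rho_{h+1}\leq8$, and
$b_h=-\rho_h>-\rho_{h+1}=b_{h+1}$.

Assume that $c_{h+1}>0$ and let $w^\lambda$ be the component for the class of
$h$. As $w_h=0$ and $c_h>0$, Proposition \ref{prop:chain}(i) shows that
$h=i(\lambda)$. If $\lambda\geq3m-2$, then $h\geq n-8$. Otherwise, comparing
$w^\lambda$ with $w^{\lambda+2}$ gives $c_{h+9}<-c_h$. In both cases,
$|c_j|<|c_h|$ implies $h+1\leq j\leq h+8$. Hence $\rho_{h+1}<\rho_h\leq8$, and
$b_h>b_{h+1}$ again.
\end{proof}

It follows that sorting the coordinates of a vertex $y$ of $P$ in
non-increasing order produces a point $y^\downarrow$ of $V$. Let $\lambda_1$,
$\lambda_2$, and $\lambda_3$ be the heights of the components of $y^\downarrow$
in $Q_1$, $Q_2$, and $Q_3$. We call the triple of their parities the
\emph{signature} of $y$.

\begin{prop}\label{prop:P}
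If $c$ is decreasing, then $P(c)=R(c)$. Moreover, no edge of $P$ is parallel to
a coordinate axis, the heights of adjacent vertices of $P$ differ by at most
$2$, and they differ by exactly $1$ if the signatures of these vertices are
distinct.
\end{prop}
\begin{proof}
Let $c$ be decreasing. Each vertex of $R(c)$ is exposed by a small generic
perturbation of $c$, and thus belongs to $V$. By Proposition \ref{prop:sorted}
and the rearrangement inequality, any permutation of the coordinates that
moves a point $x$ of $V$ strictly decreases $c\cdot x$. Hence $P(c)=R(c)$.

Consider an edge of $P$ with vertices $y$ and $y'$. First assume that it is
parallel to some $e_i-e_j$. Exchanging coordinates $i$ and $j$ preserves $P$,
fixes the vectors that expose the edge, and reverses its direction. Hence this
exchange maps $y$ to $y'$, and the two vertices have the same height and the
same signature.

Otherwise, the normal cone of the edge spans a hyperplane distinct from all the
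hyperplanes $c_i=c_j$. The edge is then exposed by a vector with distinct
coordinates. After permuting coordinates, it is an edge of $R$ exposed by a
decreasing vector, and its vertices belong to $V$. The remaining assertions
follow from Proposition \ref{prop:R}, since only a move of the form
\eqref{eq:one} changes the signature.
\end{proof}

The residues that define the classes were chosen for the following property.
Congruences are modulo $2$ from now on.

\begin{prop}\label{prop:parity}
Let $c$ be decreasing, let $0\leq t<m$, and let $\lambda_1$, $\lambda_2$, and
$\lambda_3$ be the heights of the components in $Q_1$, $Q_2$, and $Q_3$ of a
vertex of $R(c)$.
\begin{enumerate}
\item[(i)] If $c_{9t+2}=0$ and $\lambda_1\equiv t$, then
$\lambda_2\equiv\lambda_3$.
\item[(ii)] If $c_{9t+4}=0$ and $\lambda_2\equiv t$, then
$\lambda_2\not\equiv\lambda_3$.
\end{enumerate}
\end{prop}
\begin{proof}
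Write $s=9t$. The relevant elements of the classes are as follows, where the
column $i(3t)$ is absent when $t=0$.
$$
\begin{array}{c|cccc}
 & i(3t) & i(3t+1) & i(3t+2) & i(3t+3)\\ \hline
I_1 & s-2 & s+1 & s+2 & s+7\\
I_2 & s-1 & s+3 & s+4 & s+8\\
I_3 & s & s+5 & s+6 & s+9
\end{array}
$$

In case (i), Proposition \ref{prop:chain}(ii) gives $\lambda_1=3t+2$ and
$c_{s+1}+c_{s+7}\geq0$. As $c$ is decreasing, $c_{s+3}$ and $c_{s+5}$ are
negative and, if $t\geq1$, both $c_{s-1}+c_{s+4}$ and $c_s+c_{s+6}$ are
positive. By Proposition \ref{prop:chain}(iii), $\lambda_2=\lambda_3=3t+1$.

In case (ii), we get in the same way $\lambda_2=3t+2$ and
$c_{s+3}+c_{s+8}\geq0$. Then $c_{s+5}$ is negative and, if $t\geq1$,
$c_s+c_{s+6}$ is positive. Hence $\lambda_3=3t+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gadget}]
Consider a path as in the statement. By Proposition \ref{prop:P}, its edges
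parallel to the axes only move the component in the cube, and its other edges
only move the component in $P$.

For a generic decreasing vector with negative coordinates, the point
\eqref{eq:b} has height $-8n+36$ and Proposition \ref{prop:chain}(i) gives
$\lambda=1$ in each class. For one with positive coordinates, that point has
height $8n-36$ and $\lambda=3m-1$ in each class. Since $P$ is invariant under
permutations, the component in $P$ starts at height $-8n+39$ and ends at height
$9n-39$.

Call \emph{checkpoints} the $2m$ integers $2,4,11,13,\ldots$ of the form $9t+2$
or $9t+4$ with $0\leq t<m$. For each checkpoint $j$, let $E_j$ be the first
edge of the path along which the height of the component in the cube reaches
$j$. These edges occur in the same order as the checkpoints. As $E_j$ is
parallel to an axis, it is exposed by a vector with distinct coordinates, one
of them zero and exactly $j-1$ of them positive. Sorting that vector yields a
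decreasing vector $c'$ such that $c'_j=0$. If $y$ is the component in $P$ along
$E_j$, then $y^\downarrow$ belongs to $P(c')=R(c')$, so Proposition
\ref{prop:parity} applies to it.

We claim that the signature cannot be the same at four consecutive checkpoints.
Two of them have the form $9t+2$, with consecutive values of $t$. If the
signature were the same, then one of these values would be congruent to
$\lambda_1$, forcing $\lambda_2\equiv\lambda_3$. The other two checkpoints have
the form $9t+4$, again with consecutive values of $t$. One of these would be
congruent to $\lambda_2$, forcing $\lambda_2\not\equiv\lambda_3$. This proves
the claim.

Grouping the $2m-1$ intervals between checkpoints by threes, we find that at
least $\lfloor(2m-1)/3\rfloor$ edges of the path change the signature. By
Proposition \ref{prop:P}, each of them raises the height of the component in
$P$ by at most $1$, and no edge raises it by more than $2$. If $M$ edges are
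not parallel to an axis, it follows that
$$
17n-78\leq2M-\Bigl\lfloor\frac{2m-1}{3}\Bigr\rfloor,
$$
that is, $M\geq N$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section, $P$ is an arbitrary lattice $(d,k)$-polytope and $\dist$
denotes the distance in its graph. We change one coordinate of an objective at
a time, in the spirit of \cite{KO}. This turns out to be cheaper than $kd$
unless we meet two vertices that are close to opposite corners of the cube in
most coordinates. The following theorem handles that situation.

\begin{thm}\label{thm:corners}
Let $u$ and $v$ be vertices of $P$ and let $J$ be a set of $n\geq1$ indices
such that $u_i\leq k/100$ and $v_i\geq99k/100$ for all $i\in J$. Then
$$
\dist(u,v)\leq k(d-n)+(0.84k+0.4)n.
$$
\end{thm}

We shall repeatedly use a standard property of shadow paths, whose use for
lattice polytopes is developed in \cite{B23}.

\begin{lem}\label{lem:path}
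Let $F$ be a lattice polytope, $w$ an integer vector, and $T>0$.
\begin{enumerate}
\item[(i)] If $c$ and $c+Tw$ are generic, then the faces $F(c+tw)$ with
$0\leq t\leq T$ form a path from $F(c)$ to $F(c+Tw)$. Its edges are pairwise
non-parallel, and each of them increases $w\cdot x$ by at least $1$.
\item[(ii)] For any $c$ and any vertex $x$ of $F(c)$, there is a vertex $y$ of
$F(c+Tw)$ joined to $x$ by a path with at most $w\cdot(y-x)$ edges.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c$ be generic. If $c+tw$ were orthogonal to two independent integer
vectors, then some non-zero integer combination of them would be orthogonal to
$w$, and hence to $c$. So $F(c+tw)$ is a vertex or an edge. If it is an edge
with integer direction $g$, then $c\cdot g+tw\cdot g=0$ while $c\cdot g\neq0$.
Therefore $w\cdot g\neq0$, and the direction determines $t$. As $t$ passes that
value, the exposed vertex moves to the end of the edge where $w\cdot x$ is
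larger. This proves (i). For (ii), apply (i) to a small generic perturbation of
$c$ that exposes $x$.
\end{proof}

Before proving Theorem \ref{thm:corners}, we deduce the upper bound from it.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
When $2\leq k\leq400$, the bound follows from \eqref{eq:DM}. Assume that
$k>400$. Write two given vertices as $P(c)$ and $P(c')$, where the $2d$
coordinates of $c$ and $c'$ are linearly independent over $\mathbb{Q}$. After
reflections $x_i\mapsto k-x_i$, we may assume that $c_i<c'_i$ for all $i$.

An index $i$ can be \emph{merged} in two ways: by raising $c_i$ to $c'_i$, or
by lowering $c'_i$ to $c_i$. Both vectors remain generic. Let $u=P(c)$ and
$v=P(c')$ be the current vertices. By Lemma \ref{lem:path}, the first operation
moves $u$ along at most $k-u_i$ edges, and the second moves $v$ along at most
$v_i$ edges. As long as some unmerged index satisfies
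$\min\{k-u_i,v_i\}<99k/100$, merge it in the cheaper way. Let $a$ be the number
of merged indices when this stops.

If $a\geq d/8$, merge the remaining indices using at most $k$ edges each. The
two vertices then coincide, and we have used at most
$kd-ka/100\leq(1-1/800)kd$ edges.

If $a<d/8$, apply Theorem \ref{thm:corners} to the current vertices and to the
set of the unmerged indices. In total, we have used at most
$$
2ka+0.85k(d-a)\leq\Bigl(\frac14+\frac78\cdot0.85\Bigr)kd<0.994\,kd
$$
edges, which completes the proof.
\end{proof}

The saving in Theorem \ref{thm:corners} comes from the next lemma. Randomly
shifted segments in a normal fan were used by Daniel Dadush and Nicolai
H\"ahnle \cite{DH}, and random shadows of lattice polytopes were studied by
Alexander Black and Francisco Criado \cite{BC}. Here we exploit the fact that
an integer vector of height $1$ is either a coordinate vector or has squared
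norm at least $3$.

\begin{lem}\label{lem:shift}
Let $F$ be a lattice $(n,k)$-polytope, let $T>0$, and let $c$ be uniformly
distributed in a translate $K$ of $[0,1]^n$. Then
$$
\mathbb{E}\dist\bigl(F(c),F(c+T\one)\bigr)\leq\frac{(2+T)k+2}{5}\,n.
$$
\end{lem}
\begin{proof}
Almost surely, Lemma \ref{lem:path}(i) applies with $w=\one$ and provides a
path $\Gamma$. For an edge $E$ of $F$, let $g$ be the difference of its
vertices, oriented so that $p=\one\cdot g$ is non-negative. Let $\mu_E(t)$ be
the $(n-1)$-dimensional volume of the intersection of the normal cone of $E$
with $K+t\one$, divided by $\|g\|$.

The projection of that intersection along $e_i$ has volume $|g_i|\mu_E(t)$. By
Lemma \ref{lem:path}(i), for almost every line parallel to $e_i$, the numbers
$|g_i|$ sum to at most $k$ over the edges whose normal cone meets the line.
Integrating over the lines that meet $K+t\one$ gives
$\sum_Eg_i^2\mu_E(t)\leq k$. Hence,
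$$
\sum_E\|g\|^2\mu_E(t)\leq kn.
$$

All the edges of $\Gamma$ satisfy $p\geq1$. For an edge $E$ with $p\geq1$, the
map $(x,t)\mapsto x-t\one$ from $g^\perp\times\mathbb{R}$ to $\mathbb{R}^n$ is
a bijection with Jacobian $p/\|g\|$. Thus $E$ belongs to $\Gamma$ with
probability $p\int_0^T\mu_E(t)\,dt$, and
\begin{equation}\label{eq:trace}
\mathbb{E}\sum_{E\in\Gamma}\frac{\|g\|^2}{p}\leq Tkn.
\end{equation}

Now consider the quantity $2p+\|g\|^2/p$. It is at least $5$ when $p\geq2$,
because $\|g\|^2\geq p$. It is also at least $5$ when $p=1$, unless $g$ is a
coordinate vector, in which case it is $3$. As the edges of $\Gamma$ are
pairwise non-parallel, that exception occurs at most $n$ times. The number
$|\Gamma|$ of edges of $\Gamma$ therefore satisfies
$$
5|\Gamma|\leq2n+\sum_{E\in\Gamma}\Bigl(2p+\frac{\|g\|^2}{p}\Bigr).
$$
The numbers $p$ sum to at most $kn$ along $\Gamma$, so the lemma follows from
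\eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corners}]
Let $w=\sum_{i\in J}e_i$. Let $z$ be a random vector whose coordinates in $J$
are independent and uniform in $[0,1]$, and whose other coordinates vanish.
Denote
$$
c^-=-z-\frac w6\qquad\text{and}\qquad c^+=(w-z)+\frac w6=c^-+\frac43w.
$$

We first walk from $u$ to a vertex of $P(c^-)$. Let $G=P(-w)$, and let $L$ be
the value of $w\cdot x$ on $G$, so that $L\leq w\cdot u\leq kn/100$. By Lemma
\ref{lem:path}(ii), we reach a vertex $u^*$ of $G$, independent of $z$, in at
most $w\cdot u-L$ steps.

Within $G$, change the objective from $0$ to $-z$ one coordinate at a time,
using Lemma \ref{lem:path}(ii). Among the $j$ indices of $J$ that remain to be
treated, always pick one where the current vertex is smallest. Treating it
takes at most $\min\{k,L/j\}$ steps. The sum of these bounds over $j$ is at
most
$$
\int_0^n\min\Bigl\{k,\frac Ls\Bigr\}\,ds=L+L\ln\frac{kn}{L},
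$$
read as $0$ when $L=0$. Since $L\ln(kn/L)$ increases with $L$ on $[0,kn/100]$,
we have now used at most $(1+\ln100)kn/100$ steps in total.

The current vertex lies in $G(-z)$, which is equal to $P(-z-Mw)$ for large $M$.
Lemma \ref{lem:path}(ii) leads from there to a vertex $y$ of $P(c^-)$ in at
most $w\cdot y-L$ steps. The inequalities $c^-\cdot y\geq c^-\cdot u^*$ and
$z\cdot y\geq0$ give $w\cdot y-L\leq6z\cdot u^*$, and the expectation of
$6z\cdot u^*$ is $3L$. Altogether, the expected number of steps from $u$ to $y$
is at most
\begin{equation}\label{eq:approach}
\frac{4+\ln100}{100}\,kn.
\end{equation}
Replacing $x$ by $k\one-x$ and $z$ by $w-z$, the same bound holds for a walk
from $v$ to a vertex $y'$ of $P(c^+)$.

Next we fix the coordinates outside $J$. Start with $F=P$. For each $i\notin J$
in turn, draw an independent uniform sign $\sigma$ and replace $F$ by its face
$F'=F(\sigma e_i)$. For large $M$, we have $F'(c^\pm)=F(c^\pm+M\sigma e_i)$. By
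Lemma \ref{lem:path}(ii), the current vertex $x$ of $F(c^\pm)$ can be moved to
$F'(c^\pm)$ in at most $k-x_i$ or $x_i$ steps, depending on $\sigma$. This is
$k/2$ on average. For the two walks together, this stage takes at most $k(d-n)$
steps in expectation.

The final face $F$ is independent of $z$, and its coordinates outside $J$ are
constant. We can thus view it as a lattice $(n,k)$-polytope. Almost surely,
$F(c^-)$ and $F(c^+)$ are vertices, and they are the ends of our two walks. By
Lemma \ref{lem:shift} with $T=4/3$, their expected distance is at most
$(2k/3+2/5)n$. Adding twice \eqref{eq:approach} and $k(d-n)$ proves the
theorem, because
$$
\frac23+\frac{4+\ln100}{50}<0.84.\qedhere
$$
\end{proof}

\section{Special cases}\label{sec:special}

Lemma \ref{lem:shift} gives a much better constant for two vertices that are
exactly opposite corners of the cube.

\begin{thm}
If a lattice $(d,k)$-polytope contains $0$ and $k\one$, then these two vertices
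are joined by a path with at most $(3k+2)d/5$ edges.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:shift} with $K=[-1,0]^d$ and $T=1$. Almost surely, $c$
exposes $0$ and $c+\one$ exposes $k\one$.
\end{proof}

Now consider a lattice zonotope contained in $[0,k]^d$. Its diameter is the
number of its pairwise non-parallel generators. Their $1$-norms sum to at most
$kd$, and at most $d$ of these norms are equal to $1$. Hence the diameter is at
most $(k+1)d/2$, as is known from \cite{DP2}. Theorem \ref{thm:lower} therefore
also shows that, for each fixed $k\geq18$, no zonotope attains $\delta(d,k)$
when $d$ is large enough.

Our results do not decide \eqref{eq:conj} when $3\leq k\leq17$, and they do not
determine $\gamma(k)$ for any $k\geq3$. We have not tried to optimize the
constants in Theorems \ref{thm:example}, \ref{thm:lower}, and \ref{thm:upper}.

\begin{thebibliography}{99}

\bibitem{B23}
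Alexander E. Black, \emph{Small shadows of lattice polytopes}, Proceedings of
the ACM-SIAM Symposium on Discrete Algorithms (2023), arXiv:2204.09129.

\bibitem{B26}
Alexander E. Black, \emph{Monotone diameters of lattice polytopes},
arXiv:2609.08647 (2026).

\bibitem{BC}
Alexander E. Black and Francisco Criado, \emph{Random shadows of fixed
polytopes}, arXiv:2406.06936 (2024).

\bibitem{CD}
Nathan Chadder and Antoine Deza, \emph{Computational determination of the
largest lattice polytope diameter}, arXiv:1704.01687 (2017).

\bibitem{DH}
Daniel Dadush and Nicolai H\"ahnle, \emph{On the shadow simplex method for
curved polyhedra}, arXiv:1412.6705 (2014).

\bibitem{DM}
Alberto Del Pia and Carla Michini, \emph{On the diameter of lattice polytopes},
Discrete \& Computational Geometry \textbf{55} (2016), 681--687.

\bibitem{DMO}
Antoine Deza, George Manoussakis, and Shmuel Onn, \emph{Primitive zonotopes},
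Discrete \& Computational Geometry \textbf{60} (2018), 27--39.

\bibitem{DOPP}
Antoine Deza, Shmuel Onn, Sebastian Pokutta, and Lionel Pournin, \emph{Kissing
polytopes}, arXiv:2305.18597 (2023).

\bibitem{DP}
Antoine Deza and Lionel Pournin, \emph{Improved bounds on the diameter of
lattice polytopes}, Acta Mathematica Hungarica \textbf{154} (2018), 457--469.

\bibitem{DP2}
Antoine Deza and Lionel Pournin, \emph{Primitive point packing},
arXiv:2006.14228 (2020).

\bibitem{DPS}
Antoine Deza, Lionel Pournin, and Noriyoshi Sukegawa, \emph{The diameter of
lattice zonotopes}, Proceedings of the American Mathematical Society
\textbf{148} (2020), 3507--3516.

\bibitem{KO}
Peter Kleinschmidt and Shmuel Onn, \emph{On the diameter of convex polytopes},
Discrete Mathematics \textbf{102} (1992), 75--77.

\bibitem{N}
Denis Naddef, \emph{The Hirsch conjecture is true for $(0,1)$-polytopes},
Mathematical Programming \textbf{45} (1989), 109--110.

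\end{thebibliography}
\end{document}
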